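\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}\xspace}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newenvironment{algobox}[1]
 {\medskip\begin{mdframed}[backgroundcolor=gray!10]\textbf{#1}\par}
 {\end{mdframed}\medskip}

\title{Distributed CONGEST Approximation of Weighted Vertex Covers\\
in Bipartite and General Graphs}
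\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimum weighted vertex cover problem in the \CONGEST model.
It was shown in [Faour, Fuchs, Kuhn; OPODIS '21] that bipartite graphs admit
a deterministic $(1+\eps)$-approximation in
$\poly\big(\frac{\log n}{\eps}\big)$ rounds. We improve this theorem in two
directions. First, we give a deterministic algorithm that needs only
$O\big(\frac{\log^2 n\cdot\log^* n}{\eps}\big)$ rounds. The dependence on
$\eps$ is optimal, and the bound is within a factor
$O(\log n\cdot\log^* n)$ of the known lower bound.

Second, we show that with randomization, bipartiteness can be replaced by a
small integrality gap. In any graph of maximum degree $\Delta$ on which the
standard linear program has integrality gap $1+\delta$, we obtain the ratio
$1+\eps+O\big(\sqrt{\delta\log(\Delta/\eps)}\big)$ in
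$\poly\big(\frac{\log n}{\eps}\big)$ rounds. This is a
$(1+\eps)$-approximation for all K\H{o}nig--Egerv\'ary graphs. The same
method gives a
$\big(2-\Omega\big(\frac{\log\log\Delta}{\log\Delta}\big)\big)$-approximation
for \emph{every} weighted graph in $\poly\log n$ rounds.
\end{abstract}

\section{Introduction and Related Work}

The minimum weighted vertex cover (MWVC) problem asks for a lightest set of
nodes that touches all edges of a graph. In bipartite graphs, its linear
programming (LP) relaxation has an integral optimum and the problem is
solvable in polynomial time. In general graphs, semidefinite programming
gives the ratios $2-\Theta\big(\frac{\log\log\Delta}{\log\Delta}\big)$
\cite{Hal02} and $2-\Theta(1/\sqrt{\log n})$ \cite{Kar09}, and every constant
ratio below $2$ is hard under the unique games conjecture~\cite{KR08}.

In the distributed version, the graph is also the communication network. If
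messages may be arbitrarily long (the \LOCAL model), the structure of the
graph hardly matters. One can cut the graph into clusters of small diameter
and solve each cluster by brute force, which gives a randomized
$(1+\eps)$-approximation in nearly $O\big(\frac{\log n}{\eps}\big)$
rounds~\cite{CL23}. With messages of $O(\log n)$ bits (the \CONGEST model),
a cluster cannot be collected at one node, and much less is known.

\paragraph{Distributed Complexity in Bipartite Graphs.}
G\"o\"os and Suomela~\cite{GS14} proved that for a small constant $\eps$, a
$(1+\eps)$-approximation takes $\Omega(\log n)$ rounds, even in the \LOCAL
model and in unweighted bipartite graphs of degree $3$. Faour, Fuchs, and
Kuhn~\cite{FFK21} extended this to $\Omega\big(\frac{\log n}{\eps}\big)$.
The first \CONGEST approximation schemes are due to Faour and
Kuhn~\cite{FK20}. For unweighted graphs, they need
$O\big(\frac{\log n}{\eps^3}\big)$ rounds with randomization and
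$\poly\big(\frac{\log n}{\eps}\big)$ rounds without. The main theorem of
\cite{FFK21} extends the deterministic result to weighted graphs. These
algorithms follow the proof of K\H{o}nig's theorem and have to eliminate
short augmenting paths. In \cite{FFK21}, this requires a fractional matching
with error $O(\eps^4)$, whose computation alone contributes a factor
$\eps^{-8}$ to the running time.

\paragraph{Distributed Complexity in General Graphs.}
A $2$-approximation can be found in $O(\log n)$ \CONGEST rounds
\cite{BEKS19}, while an exact solution needs $\tilde\Omega(n^2)$ rounds
\cite{CKP17}. A recent preprint obtains the ratio $1+\eps$ in a near-linear
number of rounds~\cite{NL26}. In polylogarithmic time, \cite{FFK21} achieves
the ratio $2-2/C+\eps$ given a $C$-coloring, and $2-1/a+\eps$ for
arboricity $a$. In terms of the maximum degree, this is $2-\Theta(1/\Delta)$.
The same paper asks in which cases ratios below $2$ are possible in the
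\CONGEST model.

\paragraph{Fractional Solutions and Clusterings.}
Distributed approximation schemes for covering and packing LPs are given
in~\cite{KMW06,LOW24}, with at least quadratic dependence on $1/\eps$.
Primal-dual methods with linear dependence are known in the sequential and
streaming settings~\cite{She17,AJJST22}. Cohen and Roghani~\cite{CR26}
recently gave a distributed algorithm of this kind, which finds a
$(1-\eps)$-approximate fractional matching in
$O\big(\frac{\log\Delta}{\eps}\big)$ rounds. The deterministic clustering in
\cite{FK20,FFK21} is based on~\cite{RG20}. Ghaffari et al.~\cite{GGHIR23}
later derandomized the clustering of Miller, Peng, and Xu~\cite{MPX13}. They
cluster half of the nodes in $\log^2 n\cdot\poly\log\log n$ \CONGEST rounds.

\subsection{Our Contributions}

Our first theorem solves exactly the problem of \cite[Theorem~1.1]{FFK21}.
In particular, the nodes are not told the bipartition.

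\begin{theorem}\label{thm:bip}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximate minimum weighted vertex
cover of a bipartite graph can be computed \emph{deterministically} in
$O\big(\frac{\log^2 n\cdot\log^* n}{\eps}\big)$ \CONGEST rounds. If the graph
has diameter $D$, then $O\big(D+\frac{\log\Delta}{\eps}\big)$ rounds also
suffice.
\end{theorem}

By the lower bound of \cite{FFK21}, the dependence on $\eps$ is optimal. Our
second theorem drops the assumption that the graph is bipartite. Let $\tau$
be the weight of an optimal vertex cover and let $\tau^*\le\tau$ be the value
of the LP relaxation.

\begin{theorem}\label{thm:gap}
For every $\eps\in(0,1]$, there is a \emph{randomized}
$\poly\big(\frac{\log n}{\eps}\big)$-round \CONGEST algorithm that, in every
weighted graph, outputs a vertex cover whose weight is w.h.p.\ at most
\[
 \Big(1+\eps+O\big(\sqrt{\delta\log(\Delta/\eps)}\big)\Big)\cdot\tau^*,
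 \qquad\text{where }\delta:=\tau/\tau^*-1 .
\]
The algorithm does not need to know $\delta$.
\end{theorem}

The weighted graphs with $\tau=\tau^*$ include the bipartite graphs and the
unweighted K\H{o}nig--Egerv\'ary graphs, in which a maximum matching and a
minimum vertex cover have equal size. They can be far from bipartite. For
instance, one may add arbitrary edges inside an optimal cover of a bipartite
graph. Further, if deleting a node set $F$ makes a graph bipartite, then
$\tau\le w(F)+\tau^*$. We thus obtain the following.

\begin{corollary}\label{cor:ke}
There is a constant $c>0$ such that a $(1+\eps)$-approximation can be computed
w.h.p.\ in $\poly\big(\frac{\log n}{\eps}\big)$ \CONGEST rounds whenever
$\tau-\tau^*\le c\eps^2\tau^*/\log(\Delta/\eps)$. This covers all graphs with
$\tau=\tau^*$, and all graphs that become bipartite after deleting nodes of
total weight at most $c\eps^2\tau^*/\log(\Delta/\eps)$.
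\end{corollary}

With other parameters, the same algorithm matches the sequential guarantee of
Halperin~\cite{Hal02}, up to the constant in the lower-order term. To our
knowledge, no polylogarithmic-time \CONGEST algorithm for general graphs was
known to beat $2-O(1/\Delta)$.

\begin{theorem}\label{thm:general}
There is a \emph{randomized} $\poly\log n$-round \CONGEST algorithm that, in
every weighted graph, computes w.h.p.\ a
$\big(2-\Omega\big(\frac{\log\log\Delta}{\log\Delta}\big)\big)$-approximate
minimum weighted vertex cover.
\end{theorem}

We do not reach the deterministic bound $O\big(\frac{\log n}{\eps}\big)$ that
would match the lower bound. The clustering is the only source of the extra
factor in Theorem~\ref{thm:bip}. We also do not know how to derandomize
Theorems~\ref{thm:gap} and~\ref{thm:general}.

\paragraph{Organization of the paper:}
Section~\ref{sec:model} fixes the notation and the model.
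Section~\ref{sec:overview} explains the main ideas and derives
Theorem~\ref{thm:bip} from two subroutines, which are analyzed in
Section~\ref{sec:det}. Section~\ref{sec:gen} proves Theorems~\ref{thm:gap}
and~\ref{thm:general}. Appendix~\ref{sec:tools} contains two standard tools.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Mathematical Notation}
Let $G=(V,E,w)$ be a connected graph with $n\ge2$ nodes, whose weights $w(v)$
are positive integers bounded by $\poly(n)$. Let $\Delta\in[2,n]$ be an upper
bound on the degrees, and let $d(u,v)$ be the hop distance. For a vector $x$
indexed by nodes, we write $w(x):=\sum_v w(v)x_v$, and $x(e):=x_u+x_v$ for
$e=\{u,v\}$. For a vector $y$ indexed by edges, we write
$y(v):=\sum_{e\ni v}y_e$ and $y(E):=\sum_e y_e$.

\subsection{Problem Definitions}
A \emph{fractional vertex cover} is a vector $x\ge0$ with $x(e)\ge1$ for all
edges. A \emph{fractional $w$-matching} is a vector $y\ge0$ with
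$y(v)\le w(v)$ for all nodes. More generally, given a \emph{demand} $c_e$ for
each edge, LP duality gives
\[
 \mathrm{OPT}_c:=\min\{w(x): x\ge0,\ x(e)\ge c_e\ \forall e\}
 =\max\{c(y): y\text{ is a fractional $w$-matching}\},
\]
where $c(y):=\sum_e c_ey_e$. For $c\equiv1$, this value is $\tau^*$. For a
subgraph $H$, we write $\tau(H)$ and $\tau^*(H)$ for the integral and the
fractional optimum of $H$.

\subsection{Low-Diameter Clustering}
A \emph{clustering} is a partition of $V$ into clusters, where each cluster
comes with a rooted tree in $G$ that contains it and may contain further
nodes. The \emph{boundary} $\partial$ consists of the nodes with a neighbor
in a different cluster. A clustering is \emph{$(B,R)$-schedulable} if the
clusters are divided into at most $B$ batches such that the trees of each
batch are node-disjoint and the maximum tree depths of the batches sum to at
most $R$. In this case, pipelining lets every cluster compute $K$ sums of
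$O(\log n)$-bit numbers and announce the best one in $O(R+BK)$ rounds
overall.

\subsection{Communication Model}
We use the synchronous \CONGEST model~\cite{Pel00}. Nodes have unique
$O(\log n)$-bit identifiers, and one $O(\log n)$-bit message can cross each
edge in each direction per round. Local computation is free. The nodes know
$n$, $\Delta$, and a polynomial bound on the weights. The term w.h.p.\ means
with probability at least $1-n^{-C}$ for any desired constant $C$. We assume
$\eps\ge n^{-2}$, since otherwise there is time to collect the graph at one
node and solve the problem exactly. All other accuracy parameters are then
also at least $1/\poly(n)$.

\section{Technical Overview}\label{sec:overview}

All our algorithms first compute a nearly optimal half-integral fractional
cover. They differ in how they treat the nodes of value $1/2$.

\subsection{Reducing to Small Diameter}

We need a weighted clustering whose running time is linear in the inverse of
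the boundary fraction.

\begin{theorem}[Clustering]\label{thm:cluster}
Let $\mu$ assign non-negative, polynomially bounded integers to the nodes and
let $\gamma\in(0,1]$. In $O\big(\frac{\log^2 n\cdot\log^* n}{\gamma}\big)$
\CONGEST rounds, one can deterministically compute an
$\big(O(\log^2 n),O\big(\frac{\log^2 n}{\gamma}\big)\big)$-schedulable
clustering with $\mu(\partial)\le\gamma\mu(V)$.
\end{theorem}

As in~\cite{MPX13}, every node is a potential center with a shift, and every
node joins the center that maximizes shift minus distance. As
in~\cite{GGHIR23}, we raise the shifts in small steps and derandomize each
step by using only pairwise terms. Our analysis compares two growth rates.
Suppose that each shift goes up by one unit with probability $1/2$. The best
score of a node then grows by at least $1/2$ in expectation, and by at least
$5/8$ if two centers are nearly tied for the node. An exponential potential
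guarantees that after $N$ steps, no shift is much larger than
$N/2+O(\log n)$. Near ties must therefore be rare in some step. The nodes
cannot tell which step this is, so they cut out clusters in every step,
wherever it is cheap to do so.

\subsection{Computing a Half-Integral Cover}

We solve the LP with the primal-dual method of Chambolle and
Pock~\cite{CP11}, using multiplicative updates on the edges. The rate below
is the one obtained for fractional matchings in~\cite{CR26}. We need it with
node weights and demands, and for both the primal and the dual.

\begin{theorem}[Fractional Covers]\label{thm:frac}
Suppose that both ends of every edge $e$ know a demand $c_e\in[1/4,1]$, and
let $\gamma\in(0,1]$. In $O\big(\frac{\log\Delta}{\gamma}\big)$ \CONGEST
rounds, one can deterministically compute $x\ge0$ with $x(e)\ge c_e$ for all
$e$ and $w(x)\le(1+\gamma)\mathrm{OPT}_c$, as well as a fractional
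$w$-matching $y$ with $c(y)\ge(1-\gamma)\mathrm{OPT}_c$.
\end{theorem}

Instead of working with augmenting paths, we apply classical threshold
rounding to this solution, with a separate threshold in each cluster. Let
$K:=\lceil1/\gamma\rceil$.

\begin{algobox}{Half-Integral Cover Algorithm}
\begin{enumerate}
\item Compute $x$ by Theorem~\ref{thm:frac} with $c\equiv1$. Let
 $\ell_v:=\min\{K,\lfloor(K+1)x_v\rfloor\}$ and $S:=\{v:x_v\ge1/2\}$.
\item Apply Theorem~\ref{thm:cluster} with $\mu=w$ on $S$ and $\mu=0$
 elsewhere.
\item For $j\in\{1,\dots,K\}$, let
 $z^j_v:=\frac12\big(\mathbf 1[\ell_v\ge j]+\mathbf 1[\ell_v\ge K+1-j]\big)$.
 Each cluster sets $z:=z^j$ on its nodes, for the $j$ that is cheapest on
 this cluster.
\item Raise $z_v$ to $1$ for all $v\in S\cap\partial$.
\end{enumerate}
\end{algobox}

Let $V_0$, $V_{1/2}$, and $V_1$ be the sets of nodes with $z_v=0$, $1/2$, and
$1$. From now on, we write $H:=G[V_{1/2}]$ and $W:=w(V_{1/2})$.

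\begin{lemma}\label{lem:half}
In $O\big(\frac{\log^2 n\cdot\log^* n}{\gamma}\big)$ rounds, one can
deterministically compute a half-integral fractional cover $z$ with
$w(z)\le(1+\gamma)\tau^*$ and a clustering as in Theorem~\ref{thm:cluster}
such that no edge of $H$ joins two clusters.
\end{lemma}
\begin{proof}
Every edge $\{u,v\}$ satisfies $\ell_u+\ell_v\ge K$. Hence
$\ell_u\ge j$ or $\ell_v\ge K+1-j$, and the same holds with $u$ and $v$
exchanged. Thus every $z^j$ is a fractional cover, and $z$ covers the edges
inside clusters. An edge between two clusters has an end in
$S\cap\partial$. It is therefore covered and does not belong to $H$.

The average of $z^j_v$ over $j$ is $\ell_v/K\le(1+\gamma)x_v$, and Step~4
costs at most $\gamma w(S)\le2\gamma w(x)$. So
$w(z)\le(1+3\gamma)(1+\gamma)\tau^*\le(1+7\gamma)\tau^*$, and we run the
algorithm with $\gamma/7$. Step~3 computes $K$ sums per cluster, which takes
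$O(\log^2 n/\gamma)$ rounds.
\end{proof}

For every independent set $I$ of $H$, the set
$V_1\cup(V_{1/2}\setminus I)$ is a vertex cover of $G$, because all neighbors
of $V_0$ lie in $V_1$. Its weight is
\begin{equation}\label{eq:output}
 w(V_1)+W-w(I)=w(z)+W/2-w(I).
\end{equation}
It thus remains to find a heavy independent set of $H$.

\subsection{Bipartite Weighted Vertex Cover}

\begin{proof}[\textsf{\textbf{Proof of Theorem~\ref{thm:bip}}}]
Apply Lemma~\ref{lem:half} with $\gamma=\eps$. Since $G$ is bipartite, the
parity of the depth in the tree of a cluster is a proper $2$-coloring of the
cluster. Each cluster adds the heavier color class of its nodes in $V_{1/2}$
to $I$. As $H$ has no edges between clusters, $I$ is independent, and
$w(I)\ge W/2$. By~\eqref{eq:output}, the cover has weight at most
$(1+\eps)\tau^*$. For the second bound, we replace Step~2 by a single cluster
with a BFS tree, which is computed in $O(D)$ rounds.
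\end{proof}

\subsection{Generalization to Non-Bipartite Graphs}

If $\tau$ is close to $\tau^*$, then $H$ has an independent set of weight
almost $W/2$. This follows from an approximate form of the theorem of
Nemhauser and Trotter~\cite{NT75}.

\begin{lemma}\label{lem:nt}
For the cover $z$ of Lemma~\ref{lem:half}, we have $W\le4\tau^*$,
\[
 \tau^*(H)\ge\tau^*-w(V_1)\ge W/2-\gamma\tau^*,
 \quad\text{and}\quad
 \tau(H)-\tau^*(H)\le\tau-\tau^*+2\gamma\tau^* .
\]
\end{lemma}
\begin{proof}
A fractional cover of $H$ extends to one of $G$ by giving value $1$ to $V_1$.
Together with $w(V_1)+W/2\le(1+\gamma)\tau^*$, this proves all claims but the
last. Let $S^*$ be an optimal cover of $G$. Giving value $1$ to
$V_1\cap S^*$, value $0$ to $V_0\setminus S^*$, and value $1/2$ to all other
nodes yields a fractional cover. Its weight is
$w(z)-\frac12w(V_1\setminus S^*)+\frac12w(V_0\cap S^*)\ge\tau^*$. Hence
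$w(V_1\setminus S^*)\le w(V_0\cap S^*)+2\gamma\tau^*$. Since
$\tau(H)\le w(V_{1/2}\cap S^*)$, we get
$w(V_1)+\tau(H)\le\tau+2\gamma\tau^*$. Now subtract
$w(V_1)+\tau^*(H)\ge\tau^*$.
\end{proof}

The LP does not help to find this independent set, because the all-$1/2$
vector is nearly optimal on $H$. Tree parities do not help either, because
$H$ may be full of triangles. We use the following observation. If $x$ is an
integral cover and $m_v:=2x_v-1$, then
\[
 m_v^2=1\quad\text{and}\quad x(e)=1+m(e)^2/4
\]
for all nodes $v$ and edges $e$. We relax $m$ to a centered Gaussian vector
and ask for these relations to hold approximately in expectation. This is
essentially the semidefinite relaxation of~\cite{KG98}. For a fixed $m$, the
best $x$ solves an LP with demands, whose dual solution is a fractional
$w$-matching. We use these matchings as the feedback in the matrix
multiplicative weights method~\cite{AK16}. A related use of reweighted edges
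appears in~\cite{KLT22}. The feedback matrices have constant norm and are
supported on the edges and the diagonal. Therefore, $m$ can be sampled by
exchanging numbers between neighbors. Finally, we compare a biased sample
with a threshold, as in~\cite{KMS98,Hal02,CMM09}.

\section{Technical Details: Deterministic Subroutines}\label{sec:det}

\subsection{Deterministic Clustering}

Fix an integer $L\ge1$, and let $N=\Theta(\log n)$ be sufficiently large.
Every node $a$ acts as a \emph{center} with a \emph{shift}
$s_a\in\{0,\dots,N\}$. The \emph{score} of $a$ at node $v$ is
$h_a(v):=2Ls_a-d(a,v)$. Node $v$ orders the centers by decreasing score and
breaks ties by identifier. Let $a_1(v)$ and $a_2(v)$ be the first two, and
let $\gap(v)$ be the difference of their scores. We call $v$
\emph{contested} if $\gap(v)\le L$. The \emph{cell} of $a$ is the set
$\{v:a_1(v)=a\}$.

Suppose that $u$ is the next node on a shortest path from $v$ to $a$. Every
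center that precedes $a$ at $u$ also precedes $a$ at $v$. Hence the nodes
that have $a$ among their first two centers are spanned by a shortest-path
tree rooted at $a$, and the cell of $a$ forms a subtree. The second score of
a node is at least $-1$, so these trees have depth at most $2LN+1$. They can
be computed by $2LN+1$ rounds of Bellman--Ford, in which every node keeps and
forwards only its best two centers. Each node lies in two trees, so all
centers can simultaneously broadcast a value or compute $O(LN)$ sums on their
trees in $O(LN)$ rounds.

\subsubsection{Raising the shifts}

Let $\kappa:=1/128$. Initially, every center has shift $s_a=0$ and
\emph{price} $p_a=1/n$. Prices are never communicated.

\begin{algobox}{Raising the Shifts: Step $t\in\{0,\dots,N-1\}$}
\begin{enumerate}
\item Compute $a_1(v)$, $a_2(v)$, and the set $C_t$ of contested nodes.
\item Color the centers with $O(1)$ colors such that the set $C'_t$ of
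 contested nodes whose two centers have different colors satisfies
 $\mu(C'_t)\ge\mu(C_t)/2$ (Lemma~\ref{lem:color}).
\item Choose bits $b_a\in\{0,1\}$ with $F(b)\ge\mu(V)/2+\mu(C_t)/16$, where
\[
 F(b):=\sum_{v\in V}\mu(v)b_{a_1(v)}
 +\frac12\sum_{v\in C'_t}\mu(v)b_{a_2(v)}\big(1-b_{a_1(v)}\big)
 -\kappa\sum_a p_a(2b_a-1).
\]
\item Set $s_a:=s_a+b_a$ and $p_a:=p_a\big(1+\kappa(2b_a-1)\big)$.
\end{enumerate}
\end{algobox}

\begin{lemma}\label{lem:shifts}
The $N$ steps take $O(L\log^2 n\cdot\log^* n)$ rounds, and there is a step
$t$ with $\mu(C_t)\le\mu(V)/8$.
\end{lemma}
\begin{proof}
We first explain how the bits are chosen. For $b\equiv1/2$, we have
$F(b)=\mu(V)/2+\mu(C'_t)/8$, which is large enough. We go through the color
classes one by one. The polynomial $F$ contains no product of two variables
of the same color, so it is affine in the variables of the current class.
Each center of the class computes its coefficient by a sum over its tree. It
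then sets its variable to $0$ or $1$ so that $F$ does not decrease, and it
broadcasts the value. Including the coloring, a step takes $O(LN\log^* n)$
rounds.

For the second claim, we may assume $\mu(V)\ge1$. Let $P_t$ be the sum of all
prices before step $t$, and let
$\Phi_t:=\sum_v\mu(v)\max_a h_a(v)/(2L)$ at that time. The best score of a
node $v$ never decreases. It grows by at least $2L$ if $b_{a_1(v)}=1$, and by
at least $L$ if $v$ is contested and $b_{a_2(v)}=1$. Therefore
$(\Phi_{t+1}-\Phi_t)-(P_{t+1}-P_t)\ge F(b)$. Since $\Phi_0=0$ and $P_0=1$,
summing over all steps gives
\begin{equation}\label{eq:shiftsum}
 \Phi_N-P_N+1\ \ge\ \frac N2\,\mu(V)+\frac1{16}\sum_t\mu(C_t).
\end{equation}
Let $s\le N$ be the largest final shift. Then $\Phi_N\le s\mu(V)$, and
\eqref{eq:shiftsum} implies $P_N\le(N+1)\mu(V)$. The price $p$ of a center
with final shift $s$ satisfies
\[
 \ln(np)=s\ln(1+\kappa)+(N-s)\ln(1-\kappa)\ge\kappa(2s-N)-\kappa^2N .
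\]
As $p\le P_N\le\poly(n)$, we get $s\le N/2+\kappa N/2+O(\log n)$. Inserting
this into~\eqref{eq:shiftsum} yields
\[
 \frac1N\sum_t\mu(C_t)\le\Big(8\kappa+\frac{O(\log n)}N\Big)\mu(V)
 \le\frac{\mu(V)}8 .\qedhere
\]
\end{proof}

\subsubsection{Cutting out the clusters}

\begin{proof}[\textsf{\textbf{Proof of Theorem~\ref{thm:cluster}}}]
Call a node \emph{active} as long as it has not joined a cluster. Inactive
nodes keep participating in all computations. Let
$J:=\lceil\log_2(3/\gamma)\rceil$. We run phases $j=0,\dots,J$. In phase $j$,
let $k:=2^{J-j}$ and $L:=4k$, and let $\mu_j$ be $\mu$ restricted to the nodes
that are active at the start of the phase. We run the above $N$ steps from
scratch with the weights $\mu_j$.

In each step, before the shifts change, every cell does the following. It
checks whether its active uncontested nodes have at least the weight of its
active contested nodes. If so, we call the cell \emph{good}. A good cell
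considers the $k$ \emph{bands} $B_1,\dots,B_k$, where $B_i$ consists of its
active nodes with $\gap(v)\in\{4i-3,\dots,4i\}$, and it selects a lightest
band $B_i$. Its active nodes with $\gap(v)\ge4i-1$ form a new cluster, which
uses the tree of the cell. The nodes that are still active after the last
phase become singleton clusters.

\emph{Weight of the active nodes.} After step $t$, only contested nodes remain
active in a good cell. In every other cell, at least half of the active
weight is contested. The active weight is thus at most $2\mu_j(C_t)$. By
Lemma~\ref{lem:shifts}, each phase reduces it by a factor of at least $4$.
Hence $\mu_j(V)\le4^{-j}\mu(V)$.

\emph{Weight of the boundary.} Suppose that $v$ joins a cluster defined by
$B_i$, and that an active neighbor $u$ does not join this cluster. Scores
change by at most $1$ along an edge, and $\gap(v)\ge4i-1\ge3$. So $u$ lies in
the same cell, and $\gap(u)\ge\gap(v)-2$. Since $\gap(u)\le4i-2$, both $u$ and
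$v$ lie in $B_i$. Applying this to the first step in which an end of an edge
is clustered shows that every boundary node lies in a selected band or is a
final singleton.

The bands of a cell are disjoint sets of contested nodes, and the new cluster
contains all active uncontested nodes of the cell. The selected band thus has
at most $1/k$ times the weight of the new cluster. Altogether,
\[
 \mu(\partial)\le\Big(4^{-J-1}+\sum_{j=0}^J4^{-j}2^{j-J}\Big)\mu(V)
 \le3\cdot2^{-J}\mu(V)\le\gamma\mu(V).
\]

\emph{Complexity.} The values of $L$ sum to $O(1/\gamma)$ over all phases, so
the time bound follows from Lemma~\ref{lem:shifts}. The clusters of one step
form a batch of depth $O(LN)$. There are $O(JN)=O(\log^2 n)$ batches, and
their depths sum to $O(N^2/\gamma)$.
\end{proof}

\subsection{Fractional Approximation Algorithm}

Let $\eta:=1/8$ and let $T=\Theta\big(\frac{\log\Delta}\gamma\big)$ be a
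sufficiently large integer. We start with $x^0:=0$ and
$y^0_{\{u,v\}}:=\min\{w(u),w(v)\}/\Delta$.

\begin{algobox}{Primal-Dual Algorithm: Iteration $t\in\{0,\dots,T-1\}$}
\begin{enumerate}
\item Node $v$ computes $x^t_v+\eta\big(y^t(v)/w(v)-1\big)$, rounds it up to a
 multiple of $1/T$, and clips it to $[0,1]$. It sends the result
 $x^{t+1}_v$ to its neighbors.
\item Both ends of edge $e$ compute
 $y^{t+1}_e:=y^t_e\cdot\exp\big(\eta\,(c_e-2x^{t+1}(e)+x^t(e))\big)$.
\end{enumerate}
\end{algobox}

An iteration takes one round. Let $\bar x$ and $\bar y$ be the averages of
$x^t$ and $y^t$ over $t=1,\dots,T$. By telescoping, we have for all $s<t$
\begin{equation}\label{eq:tele}
 \ln\frac{y^t_e}{y^s_e}
 =\eta\Big(\sum_{i=s+1}^t\big(c_e-x^i(e)\big)+x^s(e)-x^t(e)\Big).
\end{equation}
The step size can be constant because no node is ever badly overloaded.

\begin{lemma}\label{lem:load}
For all $t$ and $v$, we have $y^t(v)\le5w(v)$.
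\end{lemma}
\begin{proof}
Suppose that $y^t(v)>2w(v)$, and let $s<t$ be the last time with
$y^s(v)\le2w(v)$. From time $s+1$ to time $t$, the value $x_v$ grows by at
least $1/8$ per iteration until it reaches $1$. Hence
$\sum_{i=s+1}^t(1-x^i_v)\le\sum_{i=0}^7(1-i/8)=4.5$. By~\eqref{eq:tele},
every edge at $v$ satisfies $y^t_e\le\exp(6.5/8)\,y^s_e\le2.5\,y^s_e$.
\end{proof}

For a node vector $r$, let $\|r\|^2:=\sum_v w(v)r_v^2$ and
$\langle r,y\rangle:=\sum_e y_e\,r(e)=\sum_v r_v\,y(v)$. The Lagrangian of the
LP is $\mathcal L(z,y):=w(z)+c(y)-\langle z,y\rangle$.

\begin{lemma}\label{lem:regret}
Every $z\in[0,1]^V$ satisfies
\[
 \Big(1-\frac8T\Big)w(\bar x)\le\mathcal L(z,\bar y)
 +\frac{4w(z)+32\,\mathrm{OPT}_c}T .
\]
\end{lemma}
\begin{proof}
Let $r^t:=z-x^t$ and
$\Psi_t:=\frac12\|r^t\|^2+y^t(E)-\eta\langle r^t,y^t\rangle$. Fix $t$ and let
$u:=x^{t+1}-x^t$. The value $x^{t+1}_v$ is the projection onto $[0,1]$ of
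$\hat x_v:=x^t_v+\eta(y^t(v)/w(v)-1)+\xi_v$ for some $\xi_v\in[0,1/T]$. Hence
$(\hat x_v-x^{t+1}_v)\,r^{t+1}_v\le0$. Multiplying by $w(v)$ and summing gives
\[
 \eta\big(w(x^{t+1})-w(z)+\langle r^{t+1},y^t\rangle\big)
 \le\tfrac12\big(\|r^t\|^2-\|r^{t+1}\|^2-\|u\|^2\big)+w(x^{t+1})/T .
\]
Let $\mathrm{KL}:=\sum_e\big(y^{t+1}_e\ln(y^{t+1}_e/y^t_e)-y^{t+1}_e+y^t_e\big)$.
By the update rule for $y$,
\[
 \eta\big(\langle x^{t+1}+u,y^{t+1}\rangle-c(y^{t+1})\big)
 =y^t(E)-y^{t+1}(E)-\mathrm{KL}.
\]
We add the two relations and use $r^{t+1}=r^t-u$ to obtain
\begin{align*}
 \eta\big(w(x^{t+1})-\mathcal L(z,y^{t+1})\big)
 &\le\Psi_t-\Psi_{t+1}+w(x^{t+1})/T\\
 &\quad-\Big[\tfrac12\|u\|^2+\mathrm{KL}
 +\eta\langle u,y^{t+1}-y^t\rangle\Big].
\end{align*}
The bracket is non-negative. Indeed, let $\hat y_e:=\max\{y^t_e,y^{t+1}_e\}$.
Taylor's theorem gives
$\mathrm{KL}\ge\sum_e(y^{t+1}_e-y^t_e)^2/(2\hat y_e)$, and
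Lemma~\ref{lem:load} gives $\hat y(v)\le10w(v)$. By the AM--GM inequality,
\[
 \eta\,|\langle u,y^{t+1}-y^t\rangle|
 \le\mathrm{KL}+\frac{\eta^2}2\sum_e\hat y_e\,u(e)^2
 \le\mathrm{KL}+10\eta^2\|u\|^2\le\mathrm{KL}+\tfrac12\|u\|^2 .
\]
We have $\Psi_T\ge0$ because $r^T(e)\le2$. As $y^0$ is a fractional
$w$-matching and $c_e\ge1/4$, we have $\Psi_0\le w(z)/2+4\,\mathrm{OPT}_c$.
The lemma follows by summing over $t$ and dividing by $\eta T$.
\end{proof}

\begin{proof}[\textsf{\textbf{Proof of Theorem~\ref{thm:frac}}}]
Lemma~\ref{lem:load} implies $y^T_e\le5\Delta y^0_e$. By~\eqref{eq:tele} with
$s=0$ and $t=T$, we get $\bar x(e)\ge(1-\zeta)c_e$ for
$\zeta:=(32\ln(5\Delta)+8)/T$. So $x:=\bar x/(1-\zeta)$ meets all demands.
An optimal primal solution $z$ lies in $[0,1]^V$ and satisfies
$\mathcal L(z,\bar y)\le\mathrm{OPT}_c$. Lemma~\ref{lem:regret} thus gives
$w(x)\le(1+O(\zeta))\mathrm{OPT}_c$.

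For the dual, let $o_v:=\max\{0,\bar y(v)-(1+4/T)w(v)\}$, and let $z$ be the
indicator vector of the nodes with $o_v>0$. Since
$w(\bar x)\ge(1-\zeta)\mathrm{OPT}_c$, Lemma~\ref{lem:regret} gives
\[
 c(\bar y)-\sum_v o_v=\mathcal L(z,\bar y)+4w(z)/T
 \ge(1-O(\zeta))\mathrm{OPT}_c .
\]
Every node with $o_v>0$ scales its edges down by the factor
$1-o_v/\bar y(v)$, rounded down to a multiple of $1/T$. If both ends of an
edge do so, the smaller factor is used. This loses at most
$\sum_v o_v+\bar y(E)/T$, and $\bar y(E)\le20\,\mathrm{OPT}_c$ by
Lemma~\ref{lem:load}. Dividing by $1+4/T$ yields a fractional $w$-matching of
value $(1-O(\zeta))\mathrm{OPT}_c$.
\end{proof}

\section{Technical Details: General Graphs}\label{sec:gen}

Throughout this section, $\gamma\le1/10$, and $H$ is the graph obtained from
Lemma~\ref{lem:half}. We assume that $H$ is non-empty, since otherwise $V_1$
is a $(1+\gamma)$-approximate cover. All vectors and matrices are indexed by
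the nodes or edges of $H$.

\subsection{Solving the Semidefinite Relaxation}

We maintain a symmetric matrix $A_t$, starting with $A_0:=0$. It defines the
matrix $X_t:=\exp(A_t)$ and the random vector $m$ with
\[
 m_v:=\big(\exp(A_t/2)\,g\big)_v\big/\sqrt{w(v)},
\]
where $g$ has independent standard Gaussian entries. For $e=\{u,v\}$, let
$\chi_e$ be the vector with entries $w(u)^{-1/2}$ at $u$, $w(v)^{-1/2}$ at
$v$, and $0$ elsewhere. The variances of $m_v$ and of $m(e)$ are
\[
 \nu_v:=(X_t)_{vv}/w(v)\qquad\text{and}\qquad q_e:=\chi_e^\top X_t\chi_e .
\]
Let $T=O(\log n/\gamma^2)$ be a positive integer with $T\ge\ln W/\gamma^2$.

\begin{algobox}{Semidefinite Relaxation: Iteration $t\in\{0,\dots,T-1\}$}
\begin{enumerate}
\item Use $O(\log n/\gamma^2)$ samples of $m$ to compute estimates
 $\tilde\nu_v$ and $\tilde q_e$ (Lemma~\ref{lem:sample}).
\item Let $U:=\{v:|\tilde\nu_v-1|\le1/2\}$. Set $\pi_v:=1$ if
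 $\tilde\nu_v\ge1$, and $\pi_v:=-1$ otherwise.
\item Compute $x$ and $y$ as in Theorem~\ref{thm:frac} for the demands
 $c_e:=1+\min\{\tilde q_e,8\}/4+2\gamma$. (Solve for $c/4$ and multiply $x$
 by $4$.)
\item Set $M_t:=\frac14\sum_e y_e\chi_e\chi_e^\top+\diag(\pi)$ and
 $A_{t+1}:=A_t-\gamma M_t$.
\end{enumerate}
\end{algobox}

Every vector $r$ satisfies
$\sum_e y_e(\chi_e^\top r)^2\le2\sum_v r_v^2\,y(v)/w(v)\le2\sum_v r_v^2$. So
$M_t$ has spectral norm at most $3/2$, and $A_t$ has norm at most $2\gamma T$.
Both matrices are supported on the diagonal and the edges, and each node
knows its own row. Lemma~\ref{lem:sample} therefore applies, and the
algorithm takes $\poly\big(\frac{\log n}\gamma\big)$ rounds.

\begin{lemma}\label{lem:sdp}
W.h.p., there is an iteration in which the following hold.
\begin{enumerate}
\item[(i)] The vector $x$ is a fractional cover of $H$, and
 $x(e)\ge1+q_e/4$ for all edges inside $U$.
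\item[(ii)] Every $v\in U$ satisfies $\nu_v\ge2/5$.
\item[(iii)] $w(x)+\frac14w(V_{1/2}\setminus U)\le\tau(H)+14\gamma W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sample}, w.h.p.\ all estimates satisfy
$|\tilde\nu_v-\nu_v|\le\gamma\max\{1,\nu_v\}$ and
$|\tilde q_e-q_e|\le\gamma\max\{1,q_e\}$. Assume that this is the case. Then
in every iteration,
\begin{equation}\label{eq:estimates}
 1+\min\{q_e,8\}/4\le c_e\le1+q_e/4+4\gamma
 \qquad\text{and}\qquad
 \pi_v(\nu_v-1)\ge|\nu_v-1|-4\gamma .
\end{equation}
The second bound holds because $\pi_v$ can have the wrong sign only if
$|\nu_v-1|\le2\gamma$. Moreover, $\nu_v\in[2/5,2]$ for $v\in U$, and
$|\nu_v-1|\ge1/3$ for $v\notin U$. An edge $e=\{u,v\}$ inside $U$ has
$q_e\le(\sqrt{\nu_u}+\sqrt{\nu_v})^2\le8$. This proves (i) and (ii) for all
iterations.

For (iii), let $S^*$ be an optimal cover of $H$. Define $\psi_v:=\sqrt{w(v)}$
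for $v\in S^*$ and $\psi_v:=-\sqrt{w(v)}$ otherwise, so that
$\psi^\top\psi=W$. The Golden--Thompson inequality states that
$\Tr\exp(A+B)\le\Tr(\exp(A)\exp(B))$ for symmetric matrices $A$ and
$B$~\cite{Bha97}. Together with
$\exp(-\gamma M_t)\preceq I-\gamma M_t+\gamma^2M_t^2$, it gives
\[
 \Tr X_{t+1}\le\Tr X_t-\gamma\Tr(M_tX_t)+\tfrac94\gamma^2\Tr X_t .
\]
We have $\Tr X_0\le W$. Using the tangent of the exponential function at
$\ln W$, we also have
$\Tr X_T\ge\exp(\psi^\top A_T\psi/W)\ge W-W\ln W+\psi^\top A_T\psi$. Since
$A_T=-\gamma\sum_tM_t$, it follows that
\begin{equation}\label{eq:mmw}
 \sum_{t<T}\big(\Tr(M_tX_t)-\psi^\top M_t\psi\big)
 \le\frac{W\ln W}\gamma+\frac{9\gamma}4\sum_{t<T}\Tr X_t .
\end{equation}

Fix an iteration and let $R_t:=\sum_v w(v)|\nu_v-1|$. Then
$\Tr X_t\le W+R_t$. For every edge, $1+(\chi_e^\top\psi)^2/4$ is the number of
its ends in $S^*$. Hence
$\sum_e y_e\big(1+(\chi_e^\top\psi)^2/4\big)\le\tau(H)$. Since $c_e\le4$, we
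have $\mathrm{OPT}_c\le2W$ and thus $c(y)\ge w(x)-4\gamma W$.
With~\eqref{eq:estimates} and $\sum_e y_e\le W/2$, we obtain
\begin{align*}
 \Tr(M_tX_t)-\psi^\top M_t\psi
 &\ge\sum_e y_e(1+q_e/4)-\tau(H)+\sum_v\pi_vw(v)(\nu_v-1)\\
 &\ge w(x)+R_t-\tau(H)-10\gamma W .
\end{align*}
We insert this into~\eqref{eq:mmw} and divide by $T$. Some iteration then
satisfies $w(x)+\frac34R_t\le\tau(H)+14\gamma W$. As
$R_t\ge\frac13w(V_{1/2}\setminus U)$, this proves (iii).
\end{proof}

\subsection{Rounding the Relaxation}

The rounding has parameters $\beta\ge1/\poly(n)$ and $\rho\in(0,1]$.

\begin{algobox}{Rounding Trial for Iteration $t$}
\begin{enumerate}
\item Draw a fresh sample of $m$. Each node computes
 $f_v:=m_v-(x_v-1/2)/\rho$ up to an additive error of $\beta/2$.
\item A node of $U$ becomes a \emph{candidate} if its computed value exceeds
 $3\beta/2$.
\item Let $I$ be the set of candidates that have no candidate neighbor.
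\end{enumerate}
\end{algobox}

The set $I$ is always independent. We run $O(\log n/\gamma)$ trials for every
iteration and for every parameter pair that we use. Each cluster of
Lemma~\ref{lem:half} then keeps the trial that is heaviest on its own nodes.
Since no edge of $H$ joins two clusters, the result is independent and at
least as heavy as every single trial. A trial has weight in $[0,W]$, so it
reaches $\E[w(I)]-\gamma W$ with probability at least $\gamma$. W.h.p., the
final independent set therefore has weight at least
\begin{equation}\label{eq:best}
 \E[w(I)]-\gamma W\ \ge\ \E[w(I)]-4\gamma\tau^*,
\end{equation}
where $I$ is a trial for any iteration and parameter pair of our choice.

From now on, we fix the iteration given by Lemma~\ref{lem:sdp}. Let
$\sigma_e:=x(e)-1\ge0$ be the slack of edge $e$, and let $y^*$ be a maximum
fractional $w$-matching of $H$. Then
$\sum_e y^*_e\sigma_e\le w(x)-\tau^*(H)$. Lemmas~\ref{lem:sdp}(iii)
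and~\ref{lem:nt} give
\begin{equation}\label{eq:slack}
 \sum_e y^*_e\sigma_e+\tfrac14w(V_{1/2}\setminus U)
 \ \le\ \Gamma:=\tau-\tau^*+58\gamma\tau^* .
\end{equation}
Note also that the edges that are not inside $U$ have total $y^*$-value at
most $w(V_{1/2}\setminus U)$.

\begin{lemma}\label{lem:round}
Let $p:=\exp(-\beta/\rho)$. A rounding trial satisfies
\begin{enumerate}
\item[(a)] $\Pr(v\in I)\ge\Pr(f_v>2\beta)-\Delta p$ for every $v\in U$, and
\item[(b)] $\E[w(I)]\ge\tau^*(H)-(3\Delta p+6\beta)W-4\Gamma/\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=\{u,v\}$ be an edge inside $U$. The variable $m(e)$ is a centered
Gaussian with variance $q_e\le4\sigma_e$, and
$(2\beta+\sigma_e/\rho)^2\ge8\beta\sigma_e/\rho\ge2q_e\beta/\rho$. By the
Gaussian tail bound, each of the two events
\begin{equation}\label{eq:tails}
 m(e)>2\beta+\sigma_e/\rho\qquad\text{and}\qquad
 m(e)<-2\beta-\sigma_e/\rho
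\end{equation}
has probability at most $p$. We have $f_u+f_v=m(e)-\sigma_e/\rho$, and every
candidate has an $f$-value above $\beta$. So if $u$ and $v$ are both
candidates, the first event occurs. Every $v\in U$ with $f_v>2\beta$ is a
candidate, and (a) follows by a union bound over the neighbors of $v$.

Now suppose that $f_u,f_v\le2\beta$ and that the second event
in~\eqref{eq:tails} does not occur. Then
$f_u+f_v\ge-2\beta-2\sigma_e/\rho$, and hence $f_u$ lies in the interval
$[-4\beta-2\sigma_e/\rho,\,2\beta]$. Since $\nu_u\ge2/5$, the density of $f_u$
is at most $1$. Therefore
$\Pr(f_u,f_v\le2\beta)\le p+6\beta+2\sigma_e/\rho$. Combined with (a), this
gives
\[
 \Pr(u\in I)+\Pr(v\in I)\ge1-3\Delta p-6\beta-2\sigma_e/\rho .
\]
We multiply by $y^*_e$ and sum over the edges inside $U$. As
$y^*(v)\le w(v)$, we get
\[
 \E[w(I)]\ge\tau^*(H)-w(V_{1/2}\setminus U)-(3\Delta p+6\beta)W
 -\frac2\rho\sum_e y^*_e\sigma_e ,
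\]
and (b) follows from~\eqref{eq:slack} and $\rho\le1$.
\end{proof}

\begin{proof}[\textsf{\textbf{Proof of Theorem~\ref{thm:gap}}}]
It suffices to prove the bound for $\eps\le1/2$ and with $O(\eps)$ in place of
$\eps$. Let $\Lambda:=\ln(\Delta/\eps)\ge1$ and $\gamma:=\eps^2/(10\Lambda)$.
We run trials for all $\beta\in\{\eps,2\eps,4\eps,\dots\}$ with $\beta\le1$,
using $\rho:=\beta/\Lambda$. Then $\Delta p=\eps$, and the total time is
$\poly\big(\frac{\log n}\eps\big)$.

Let $b:=\max\{\eps,\sqrt{\delta\Lambda}\}$. If $b>1/2$, there is nothing to
prove, because the output has weight at most $2w(z)\le2(1+\gamma)\tau^*$.
Otherwise, one of our values $\beta$ lies in $[b,2b]$. For this value,
$\Gamma/\rho=(\delta+58\gamma)\Lambda\tau^*/\beta=O(b)\,\tau^*$. By
Lemma~\ref{lem:round}(b), Lemma~\ref{lem:nt}, and~\eqref{eq:best}, the final
independent set has weight at least $W/2-O(b)\,\tau^*$ w.h.p.
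By~\eqref{eq:output}, the cover has weight at most $(1+O(b))\,\tau^*$.
\end{proof}

\begin{proof}[\textsf{\textbf{Proof of Theorem~\ref{thm:general}}}]
By increasing the degree bound, we may assume that $\Delta$ exceeds a large
constant. We choose
\[
 \theta:=\frac{\ln\ln\Delta}{722\ln\Delta},\qquad
 \gamma:=\frac\theta{100},\qquad
 \rho:=\sqrt{\frac\theta{\ln\Delta}},\qquad
 \beta:=2\sqrt{\theta\ln\Delta}.
\]
Then $p=\Delta^{-2}$, and the running time is $\poly\log n$. We show that the
ratio is at most $2-\theta$. By~\eqref{eq:output}, an independent set $I$
yields a cover of weight at most $2(1+\gamma)\tau^*-w(V_1)-w(I)$. This is at
most $(2-\theta)\tau$ if $\tau\ge(1+\theta)\tau^*$ or if
$w(V_1)\ge\tau^*/2$.

In the remaining case, $\tau^*(H)\ge\tau^*/2$ and $\Gamma\le2\theta\tau^*$.
Since $\theta\le1/64$, inequality~\eqref{eq:slack} shows that the edges that
are not inside $U$ or have $\sigma_e>16\theta$ have total $y^*$-value at most
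$\Gamma/(16\theta)\le\tau^*/8$. Every other edge has an end in
$U':=\{v\in U:x_v\le1/2+8\theta\}$. Hence $w(U')\ge3\tau^*/8$.

A node $v\in U'$ has $f_v>2\beta$ whenever
$m_v>2\beta+8\theta/\rho=12\sqrt{\theta\ln\Delta}$. As $\nu_v\ge2/5$, this
threshold is at most $a:=19\sqrt{\theta\ln\Delta}$ standard deviations. A
standard Gaussian exceeds $a$ with probability
$\Omega(\exp(-a^2))=\Omega(1/\sqrt{\ln\Delta})$. By Lemma~\ref{lem:round}(a),
\[
 \Pr(v\in I)\ge\Omega(1/\sqrt{\ln\Delta})-1/\Delta\ge8\theta .
\]
So $\E[w(I)]\ge3\theta\tau^*$. By~\eqref{eq:best}, the cover has weight at
most $(2+6\gamma-3\theta)\tau^*\le(2-\theta)\tau$ w.h.p.
\end{proof}

\appendix
\section{Basic Tools}\label{sec:tools}

\subsection{Defective Coloring of the Centers}

The following is the weighted defective coloring of~\cite{Kuh09,KS18}, whose
use for derandomization is developed in~\cite{KS18,FGGKR23}. We include a
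proof to show that it can be run on the trees of Section~\ref{sec:det}.

\begin{lemma}\label{lem:color}
Let $C$ be the set of contested nodes. In $O(LN\log^* n)$ rounds, the centers
can be deterministically colored with $O(1)$ colors such that the nodes of $C$
whose two centers have the same color have weight at most $\mu(C)/2$.
\end{lemma}
\begin{proof}
Call $v\in C$ \emph{intact} if $a_1(v)$ and $a_2(v)$ have different colors. We
start with the identifiers as colors, so all nodes of $C$ are intact.

Suppose that there are at most $2^k$ colors, and let $r\ge1$ be an integer.
There are $2^k$ words of length $2rk$ over $6r$ letters such that any two of
them agree in fewer than $2k$ positions. This follows from a union bound,
since two random words violate the condition with probability at most
$\binom{2rk}{2k}(6r)^{-2k}<4^{-k}$. All nodes compute the same family and use
it to identify colors with words. For each position $i$, every center $a$
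sums the weights of the intact nodes in its tree whose two centers agree at
position $i$. It picks a position $i$ with the smallest sum, and its new
color is $i$ together with its letter at $i$.

The smallest sum is at most $1/r$ times the weight of the contested nodes in
the tree of $a$. A node that ceases to be intact is counted by both of its
centers, and every node lies in two trees. So at most weight $\mu(C)/r$ ceases
to be intact. The new number of colors is $12r^2k$.

We apply this reduction once with $r=4$, and then with $r=k$ as long as
$k>64$. Each of the later applications replaces $k$ by
$\lceil\log_2(12k^3)\rceil\le k/2$. There are thus $O(\log^* n)$ applications,
and the total loss is at most $(1/4+1/32)\mu(C)$. All words have length
$O(\log n)$, so each application takes $O(LN)$ rounds.
\end{proof}

\subsection{Sampling from a Matrix Exponential}

\begin{lemma}\label{lem:sample}
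Let $A$ be a symmetric matrix of norm at most $a$ that is supported on the
diagonal and the edges, and suppose that every node knows its row. Let
$m_v:=(\exp(A/2)g)_v/\sqrt{w(v)}$ for a standard Gaussian vector $g$. For every
constant $C$, a sample of $m$ can be computed w.h.p.\ up to an additive error
of $n^{-C}$ per entry in $\poly(a+\log n)$ rounds. From $O(\log n/\gamma^2)$
samples, the variance $\nu$ of each $m_v$ and of each $m(e)$ can be estimated
w.h.p.\ up to an error of $\gamma\max\{1,\nu\}$.
\end{lemma}
\begin{proof}
Each node draws its own entry of $g$, and w.h.p.\ $\|g\|_2\le\poly(n)$. The
first $O(a+\log n)$ terms $g^0:=g$, $g^j:=Ag^{j-1}/(2j)$ of the Taylor series
give $\exp(A/2)g$ up to an error of $n^{-C}/2$. Each term is obtained from the
previous one by sending one number over each edge. All entries are at most
$\exp(a)\poly(n)$ in absolute value, and a rounding error in one term changes
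the sum by at most $\exp(a)$ times its norm. It therefore suffices to send
numbers with $O(a+\log n)$ bits.

The estimates are the averages of $m_v^2$ and of $m(e)^2$ over the samples.
For exact samples, the Chernoff bound for $\chi^2$-variables shows that they
lie within a factor $1\pm\gamma/2$ of the variances w.h.p. For a sufficiently
large $C$, the rounding errors add at most $\frac\gamma2\max\{1,\nu\}$.
\end{proof}

\end{document}
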